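\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\newcounter{result}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{proposition}[result]{Proposition}
\newtheorem{corollary}[result]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\Large Strategy-Proof, Envy-Free and Nearly Efficient Allocation\\ without Money under Heterogeneous Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of many indivisible items, without money, among agents whose additive values are drawn from independent priors that may differ arbitrarily from one agent to another. Bayesian mechanisms can be both envy-free and nearly Pareto efficient in this model. Halpern, Psomas and Zhang left open what \textit{dominant strategies} can achieve beyond two agents. We show that they achieve as much once the number of agents exceeds a threshold that does not depend on the priors. Our main result takes any weighted utilitarian rule and gives a deterministic strategy-proof mechanism in which every agent with a small share of the items receives a fraction $1-\varepsilon$ of her utility under that rule. We obtain a strategy-proof mechanism that is envy-free and nearly Pareto efficient with high probability, and another whose Nash welfare is within a factor $1-\varepsilon$ of the maximum.
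\end{abstract}

\emph{JEL classification}: D47, D61, D63, D82

\medskip
\textbf{Keywords}: {\small strategy-proofness, Pareto efficiency, envy-freeness, Nash welfare, linking decisions.}

\section{Introduction}

Many organizations hand out a long list of goods without charging for them. A food bank divides donated lots among pantries, and an observatory divides nights among research teams. The recipients are rarely alike: one finds most goods moderately useful, while another cares only about a rare kind. The organizer may know these tendencies from past records, but only the recipient knows what a particular good is worth to her.

\subsection{Problem and main axioms}

We consider $n$ agents and $m$ indivisible items. Agent $i$'s values for the items are independent draws from a prior $D_i$, and $m$ is large. Three requirements are natural. \textit{Strategy-proofness} says that the truth is a best report at every profile, however unlikely that profile may be. \textit{Envy-freeness} says that nobody prefers another agent's bundle. \textit{Approximate Pareto efficiency} says that no other allocation raises everybody's utility by a factor $1+\varepsilon$. We ask for the last two with high probability.

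\citet{hpz} show that the last two requirements are compatible with Bayesian incentive compatibility, even for non-identical priors. For dominant strategies they obtain a tight welfare bound with two identically distributed agents, and they leave the general picture open. In particular, they note that Pareto efficiency for unlike agents, and the passage to more than two agents, appear to call for new techniques. We settle this question for large societies.

\subsection{Illustration: a food bank}\label{SubToy}

Suppose that the pantries pick in turn, each taking a fixed number of lots. This is strategy-proof. It is also wasteful, because an early pantry takes lots of modest use to it that a later pantry badly needs.

Suppose instead that each pantry holds a budget of tokens, and that it can buy any lot at a price equal to the highest value reported by its rivals. With well-chosen budgets and typical values, each pantry buys roughly the lots on which it is the highest bidder. Now let pantry 2 report a slightly higher value on exactly the lots that pantry 1 wants. Pantry 1 is left with tokens that have no other use, so it buys some of those lots anyway. The same lot is then promised to both pantries. Such profiles are rare, but a strategy-proof mechanism must be defined on them.

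\subsection{Main contribution and results}

Theorem \ref{ThmMain} states that \textit{every weighted utilitarian rule can be implemented in dominant strategies, up to a factor $1-\varepsilon$ for each agent who wins at most a share $K/n$ of the items.} The required number of agents depends only on $\varepsilon$ and $K$. Theorem \ref{ThmEF} applies this to the rule that gives everybody the same share, and adds envy-freeness. Corollary \ref{CorNash} applies it to Nash welfare.

The core of the construction is a token market, repaired by three devices.

\subsubsection{Admission tests}
An agent is admitted only if the reports of the \textit{other} agents look typical. Her own report plays no role, so incentives are unaffected. If two agents are admitted, then all that remains unchecked is the correlation between their two reports. Feasibility thus becomes a problem about pairs.

\subsubsection{Refunds}
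A small part of the items is held in reserve, and unspent tokens can be exchanged for packets of reserved items. As long as these refunds last, an agent buys only items on which she is the highest bidder.

\subsubsection{Windows}
A single rival can cause more unspent tokens than the reserve can absorb. An agent may therefore name a rival, and buy the items that this rival values only in a window at one end of the list. Narrower windows come with larger quotas. When a conflict threatens, the two agents find it optimal to name each other and to retreat to opposite ends.

\medskip
All proofs are in the appendix.

\subsection{Related Literature}

First, the closest work is \citet{hpz}. Their strategy-proof mechanisms let the agents pick in turn. For identical priors these attain the i.i.d.\ prophet ratio of about $0.745$ \citep{hk,correa}, or the ratio $1/2$ together with envy-freeness. For two agents and complete allocations, they show that the best welfare ratio is $(2+\sqrt2)/4$. Without incentive constraints, envy-freeness under random values was studied by \citet{dickerson}. \citet{bg} extended it to asymmetric agents by means of weights that equalize the winning probabilities, and we use their benchmark.

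Second, \citet{js} show that linking many decisions through budgets approximately implements efficient rules in Bayesian equilibrium. \citet{gbi} use artificial currencies to simulate monetary mechanisms with approximate incentives. The token budgets come from this line of work. Our contribution is to make them exactly feasible and exactly strategy-proof at every profile.

Third, \citet{gc} and \citet{cgg} study prior-free mechanisms for divisible goods. The latter guarantee each agent a fraction $1/e$ of her utility in the Nash-optimal allocation, and they use discarded goods in place of money. Our refunds are a payment in kind in the same spirit.

Fourth, strategy-proof rules for indivisible items are known to be very restricted with two agents \citep{abcm}, or under neutrality and non-bossiness \citep{bm}. Our mechanisms are bossy in the sense of \citet{ss}: one agent's report can exclude another without changing her own bundle.

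\section{The model}

Let $N=\{1,\dots,n\}$ be the set of agents and $M=\{1,\dots,m\}$ the set of items.

\subsection{Preferences}

Agent $i$ has values $v_{ij}\ge0$ and utility $v_i(Z)=\sum_{j\in Z}v_{ij}$ for $Z\subseteq M$. All values are independent, and $v_{ij}$ has distribution $D_i$. Each \textit{prior} $D_i$ is atomless, is carried by $(0,\infty)$, and has a finite mean $\mu_i$. We write $X_1,\dots,X_n$ for independent draws from $D_1,\dots,D_n$.

\subsection{Feasibility and mechanisms}

A \textit{mechanism} $\varphi$ maps every profile $v\in\mathbb R_+^{N\times M}$ to disjoint bundles $\varphi_1(v),\dots,\varphi_n(v)$. It is deterministic, it may depend on the priors, and it may leave items unallocated. It is \textit{strategy-proof} if $v_i(\varphi_i(v))\ge v_i(\varphi_i(v_i',v_{-i}))$ for all $i$, $v$ and $v_i'$. This holds whenever each agent receives a favorite bundle from a menu that depends only on the others' reports. The outcome is \textit{envy-free} if $v_i(\varphi_i(v))\ge v_i(\varphi_k(v))$ for all $i,k$.

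``With high probability'' (w.h.p.) means with probability tending to one as $m\to\infty$, for fixed $n$ and fixed priors.

\subsection{Social planner and benchmarks}

Given weights $w\in\mathbb R_{++}^N$, the \textit{benchmark} gives each item to the agent with the largest $w_iv_{ij}$. Its outcome is Pareto efficient. Let $W_i$ be the event that $w_iX_i$ is the largest weighted draw. Agent $i$'s \textit{share} and her utility per item are
\[
s_i(w)=\Pr(W_i),\qquad U_i(w)=\E[X_i;W_i].
\]
The following fact is standard; see \citet{bg} for its first part.

\begin{lemma}\label{LemWeights}\textbf{Weights.}
There are weights with $s_i(w)=1/n$ for all $i$. There are also weights with $w_iU_i(w)=1$ for all $i$.
\end{lemma}

\section{Levels and winners}\label{SecLevels}

Fix $K\ge1$, weights $w$, and $\delta\le1/100$ such that $1/\delta$ is an integer. Put
\[
L=\frac{8K}{\delta^2},\quad \iota=\frac{\delta}{100K},\quad G=\frac4\delta,\quad \omega=\frac{\delta}{100G},\quad L'=\frac{4L}{\iota\delta},\quad x=\frac{\delta\iota\omega}{100},\quad \lambda=\frac{x}{200G}.
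\]
Let $a_i(p)$ be an upper $p$-quantile of $D_i$, and let $T_i(p)=\E[X_i;X_i>a_i(p)]$, which is concave in $p$. We rescale each agent's values, and adjust her weight accordingly, so that $T_i(1/n)=1/n$. Then $1/n\le\mu_i\le1$. For $p\ge1/n$ we also have $a_i(p)\le1$ and $T_i(p)\le p$. We omit the index $i$ when the agent is clear.

\begin{lemma}\label{LemLevels}\textbf{Levels.}
There are $\Theta$, $\bar R$ and $\eta\in(0,1/10)$, depending only on $\delta$ and $K$, with the following property. If $n>2L'$, each agent has rational prices $0<\theta_0<\dots<\theta_R\le\Theta$, with $R\le\bar R$, and cutoffs $q_0\le\dots\le q_R$, such that:
\begin{itemize}
\item[(a)] $\max\{a(L/n),\iota\}\le\theta_1\le(1+4\delta)\max\{a(L/n),\iota\}$; $\theta_{t+1}=(1+\delta)\theta_t$ for $1\le t\le R-2$; $G\le\theta_{R-1}\le2G$; and $\theta_0\le2n\mu/L'$;
\item[(b)] $\Pr(q_t<X\le(1-\eta)\theta_t)>0$ for every $t$;
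\item[(c)] $\Pr(X>q_0)\le2L'/n$, $\Pr(X>q_1)\le2L/n$, $\Pr(X>q_{R-1})\le\delta/(2n)$, and $\theta_R\Pr(X>q_R)\le\lambda/n$;
\item[(d)] $\sum_{t=1}^{R-1}\Pr(q_t<X<(1+\eta)\theta_t)\le\lambda/n$.
\end{itemize}
\end{lemma}

The \textit{level} of an item that the agent values at $v$ is $\max\{t:v>q_t\}$, or $-1$ if $v\le q_0$. For this agent, the item is
\begin{itemize}
\item \textit{top} if its level is $R$, and \textit{high} if its level is $R-1$;
\item \textit{firm} if its level is some $t\ge1$ and $v\ge(1+\eta)\theta_t$;
\item \textit{irregular} if it is top, or if its level is at least $1$ and it is not firm;
\item a \textit{$t$-cushion} if $q_t<v\le(1-\eta)\theta_t$.
\end{itemize}
A $t$-cushion is worth strictly more than any item of level below $t$. Define
\[
U_i^+=\E[X_i;W_i,\ X_i>q_1],\qquad \pi_i=\Pr(W_i,\ q_1<X_i\le q_{R-1})+\Pr(X_i>q_{R-1}).
\]
Call agent $i$ \textit{light} if $\pi_i\le\omega/n$. A \textit{market} is any set $Q$ of agents who are not light.

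We compare agents through scores built from a public random \textit{seed}, which will be fixed at the end. For each item and each $i\in Q$, the seed contains an independent \textit{stand-in value} for each of the cells $[0,q_1],(q_1,q_2],\dots,(q_{R-2},q_{R-1}]$. It is drawn from $D_i$ conditional on the cell, and it is the upper endpoint if the cell has probability zero. At a level below $R-1$, agent $i$'s \textit{score} is $w_i$ times the stand-in of the corresponding cell. Levels $-1$ and $0$ share the first cell. For each agent $a\notin Q$, the seed contains a draw from $D_a$, and her score is $w_a$ times this draw. A high level beats all these numerical scores, and a top level beats a high level. Ties go to the lower index.

An item is \textit{open} for $i\in Q$ if it is top for no other member of $Q$. Its \textit{class} $c$ is then the least level $t\ge1$ at which $i$'s score would beat all other scores, and its \textit{price} is $\theta_c$. Openness and class do not depend on $i$'s report. Agent $i$ \textit{wins} an open item if her level is at least its class. An item has at most one winner.

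\begin{lemma}\label{LemWin}\textbf{Winners.}
Let $i\in Q$. She wins a given item with probability at most $\pi_i$. The item is firm and won by her with probability at least $\omega/(2n)$, and her expected value on this event is at least $(1-2\delta)U_i^+-\delta/(50n)$.
\end{lemma}

\section{The market mechanism}

\subsection{Preliminaries}

Let $\nu=m/n$, $P=\lceil9L/x\rceil$, $\Lambda=\lceil12\Theta/(\eta\iota)\rceil$ and $h_0=\lceil40\bar R/\eta\rceil$. Define the quotas
\[
\kappa_0=\frac{5L'^2\nu}{n},\qquad \kappa_r=\Big\lfloor\Lambda^{r-2P}\,\frac{\eta x\nu}{100P\Theta}\Big\rfloor\quad(r=1,\dots,2P).
\]
Thus $\kappa_{r+1}\ge\Lambda\kappa_r$ for $r\ge1$. Budgets are counted in \textit{units} of nominal value $\beta=\sigma m+O(1)$, where $\beta$ is an integer multiple of every price. We take $n$ large in terms of $\delta$ and $K$ only, then $\sigma>0$ small, and finally $m$ large, so that
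\begin{equation}\label{EqSmall}
\Theta\kappa_0+(2\bar R+1)\Theta m/n^3+h_0\beta/\iota\le\eta\iota\kappa_1/100 .
\end{equation}
This is possible because the first two terms are $O(\nu/n)$, whereas $\kappa_1$ is proportional to $\nu$.

The items are split into three \textit{shared parts}, numbered $0,1,2$, with $\lceil3\delta m\rceil$ items each; a \textit{private part} with $\lfloor\delta m\rfloor$ items; and the remaining $m'\ge(1-11\delta)m$ \textit{main items}. The main items are cut into $P$ \textit{segments}, numbered $1,\dots,P$, whose sizes differ by at most one. The \textit{support} $H_i$ is the set of main items whose level for $i$ is at least $0$.

Let $\Sigma_i$ be the expected total price of the firm main items that $i$ wins. Lemmas \ref{LemLevels} and \ref{LemWin} give $25x\nu/\delta\le\Sigma_i\le mT_i(2L/n)\le2L\nu$. Her budget, the refund capacity and a further threshold are
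\[
B_i=\Big\lfloor\frac{\Sigma_i-2x\nu}{\beta}\Big\rfloor,\qquad C=\Big\lfloor\frac{\delta\nu}{\beta}\Big\rfloor,\qquad J=\Big\lceil\frac{11Gx\nu}{\iota\beta}\Big\rceil\le C .
\]

\subsection{Building blocks}

\subsubsection{Packets}
A \textit{large packet} for agent $i$ is a set of $\lceil\beta/\mu_i\rceil$ items, with nominal value $\beta$. A \textit{small packet} is a set of $\lceil\beta'/\mu_i\rceil$ items, with nominal value $\beta'=\beta\theta_0/\theta_1$. In each shared part we fix $C$ large and $B_i$ small packets for $i$, all disjoint. They fit, since $C\beta/\mu_i\le\delta m$ and $B_i\beta'/\mu_i\le4Lm/(\iota L')=\delta m$. Shared packets of different agents may overlap.

In the private part, each agent has $h_0$ further large packets and $2R+1$ \textit{private blocks} of $\lfloor m/n^3\rfloor$ items. These sets are disjoint from each other and across agents. We take $\sigma$ small enough that they fit, and that the expected number of $t$-cushions in a private block exceeds $2\beta/\theta_0$ for every $t$.

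\subsubsection{Plans and windows}
A \textit{plan} of agent $i$ is either \textit{plain}, or a pair $(k,r)$ with $k\in Q\setminus\{i\}$ and $1\le r\le2P$. In the second case it \textit{names} $k$. It is \textit{cheap} if $r\le P$, and then we put $y=r$. It is \textit{fair} if $r>P$, and then we put $y=r-P$. Its \textit{window} consists of segments $1,\dots,P+1-y$ if $i<k$, and of segments $y,\dots,P$ if $i>k$. A plain plan draws on shared part $0$. A plan naming $k$ draws on part $1$ if $i<k$, and on part $2$ if $i>k$.

\subsubsection{Options}
Agent $i$ has \textit{ordinary accounts} $O_1,\dots,O_R$ and \textit{special accounts} $S_0,\dots,S_R$, each with its own private block. An account with subscript $t$ that holds $z$ items costs $\lceil z\theta_t/\beta\rceil$ units. Let $z_O$ and $z_S$ be the total costs of the ordinary and special accounts.

An \textit{option} consists of a plan, a booking of distinct items to accounts, and numbers $h$ of large and $h'$ of small packets. The first $h_0$ large packets are her private ones. All other packets come, in a fixed order, from the shared part of the plan. Her bundle is the union of the booked items and the packets. The rules are as follows.
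\begin{itemize}
\item[(R1)] An item of a private block may be booked to its account. An open main item may be booked to $S_R$. An open main item of class $c$ may be booked to $O_c$, unless it lies in the support of the named agent.
\item[(R2)] Under plan $(k,r)$, at most $\kappa_r$ open items of $H_k$ lying in the window may be booked as \textit{window items}. They go to $S_0$ if the plan is cheap, and to $S_c$ if it is fair, where $c$ is the class.
\item[(R3)] For each $a\in Q\setminus\{i\}$ who is not named, at most $\kappa_0$ items of $H_a$ are booked to accounts other than $S_R$.
\item[(R4)] $z_O+z_S+h+h'+f\le B_i$, where the fee $f$ is $0$ for the plain plan and $2R+2$ otherwise. Also $z_S+h\le C$. A cheap plan requires $z_O\le B_i-J$.
\end{itemize}
The set of options does not depend on $i$'s report.

\subsubsection{Admission tests}
To \textit{delete} $k$ means to set all her levels to $-1$. We also allow $k=\varnothing$, which deletes nobody and has $H_\varnothing=\emptyset$. Each agent has a tolerance $\zeta>0$, independent of $m$, such that $\zeta\le\eta/4$, $4\zeta B_i\le\theta_0/\theta_1$ and $(1+\zeta)\theta_0<(1-\zeta)\theta_1$. A profile is \textit{$k$-typical} if the following hold for every $a\in Q\setminus\{k\}$.
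\begin{itemize}
\item[(T1)] Her value for each of her packets is within a factor $1\pm\zeta$ of its nominal value.
\item[(T2)] Each of her private blocks contains at least $\beta/\theta_0$ $t$-cushions, for every $t$.
\item[(T3)] At most $2\lambda\nu/\theta_R$ main items are top for her, and at most $2\lambda\nu$ other main items are irregular for her. Each segment has at most $3L\nu/P$ items of level at least $1$ for her.
\item[(T4)] $|H_a\cap H_b|\le\kappa_0$ for every $b\in Q\setminus\{a,k\}$.
\item[(T5)] With $k$ deleted, the firm main items that she wins have total price between $B_a\beta+x\nu$ and $B_a\beta+3x\nu$.
\end{itemize}
Agent $k\in Q$ is \textit{admitted} if the profile is $k$-typical. An admitted agent receives the bundle of her best option, with ties broken by a fixed order. Everybody else receives nothing. Neither admission nor the options depend on the agent's own report. Hence, for each seed, this \textit{market mechanism} is strategy-proof, provided that it is feasible.

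\begin{proposition}\label{PropFeas}\textbf{Feasibility}\\
For every seed and every profile of reports, the bundles of the admitted agents are disjoint.
\end{proposition}

Call a profile \textit{typical} if it is $k$-typical for every $k\in Q\cup\{\varnothing\}$.

\begin{proposition}\label{PropPerf}\textbf{Performance}\\
With a random seed, the profile is typical w.h.p. At a typical profile, each $i\in Q$ takes only main items that she wins and items of her private blocks, and the outcome is unchanged if her values for main items outside $H_i$ vary within $[0,q_0]$. Her utility is w.h.p.\ at least $m'\big[(1-3\delta)U_i^+-\delta/(50n)\big]-o(m)$.
\end{proposition}

\section{Implementation: Main result}

The market recovers the utility that comes from values above $q_1$. Lower values are either negligible or abundant, and we collect them by letting small groups of agents take turns picking from the unsold items. This yields our main result.

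\begin{theorem}\label{ThmMain}\textbf{Implementation}\\
For all $\varepsilon\in(0,1/5]$ and $K\ge1$ there is $n_0$ with the following property. For all $n\ge n_0$, all priors and all weights $w$, there are strategy-proof mechanisms $\varphi=\varphi^m$ such that w.h.p.
\begin{align*}
v_i(\varphi_i(v))&\ge(1-\varepsilon)\,m\,U_i(w)&&\text{for every $i$ with } s_i(w)\le K/n,\\
v_i(\varphi_i(v))&\ge(\varepsilon/200)\,m\,U_i(w)&&\text{for every } i.
\end{align*}
\end{theorem}

When all shares are equal, the first guarantee covers every agent, and envy can be removed as well.

\begin{theorem}\label{ThmEF}\textbf{Envy-freeness and efficiency}\\
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\ge n_0$ and all priors, there are strategy-proof mechanisms whose outcome has the following properties w.h.p. It is envy-free. It gives every agent at least $(1-\varepsilon)mU_i(w)$, where $w$ equalizes the shares. No allocation gives every agent $1+\varepsilon$ times her utility.
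\end{theorem}

The \textit{Nash welfare} of an allocation is the geometric mean of the utilities.

\begin{corollary}\label{CorNash}\textbf{Nash welfare}\\
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\ge n_0$ and all priors, there are strategy-proof mechanisms whose Nash welfare is w.h.p.\ at least $1-\varepsilon$ times the maximum over all allocations.
\end{corollary}

In the food bank of Subsection \ref{SubToy}, the pantries may thus have entirely different needs. If there are enough pantries and lots, each of them gets almost as much as a fully informed planner following the equal-share benchmark would give it.

\section{Discussion}

Discarding items is not needed in Theorem \ref{ThmMain} or Corollary \ref{CorNash}. Each block of the construction ends with agents picking in turn, and the last of them can be given everything that remains in the block. Our proof of envy-freeness does discard items.

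The two-agent bound of \citet{hpz} shows that, for complete allocations, some lower bound on $n$ is necessary. Our threshold $n_0$ is very large and we have not tried to reduce it. We do not determine the best guarantee for a given small $n$. The required number of items depends on the priors, and the planner must know the priors. Strategy-proofness and feasibility, however, hold even if her priors are wrong.

\section{Conclusion}

With many items and many agents, requiring dominant strategies costs almost nothing relative to a fully informed planner, however different the agents' priors are. Determining how fast the loss vanishes with $n$, and whether the priors can be dispensed with, are natural next questions.

\section{Appendix: proofs of the results}

\subsection{Proof of Lemma \ref{LemWeights}}

Consider the convex function
\[
b\mapsto\E\big[\max_i(b_i+\log X_i)-\max_i\log X_i\big]-\tfrac1n\textstyle\sum_ib_i .
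\]
It is finite, and adding a constant to all $b_i$ leaves it unchanged. On the hyperplane $\sum_ib_i=0$, its slope at infinity in a direction $b\neq0$ is $\max_ib_i>0$. So it has a minimizer. Ties have probability zero, so its partial derivatives are $s_i(e^b)-1/n$, and they vanish there.

Likewise, $\E\max_iw_iX_i-\sum_i\log w_i$ has a minimizer in $\mathbb R^N_{++}$, because $\E\max_iw_iX_i\ge\max_iw_i\mu_i$. Its partial derivatives are $U_i(w)-1/w_i$. \qed

\subsection{Proof of Lemma \ref{LemLevels}}

Let $r^*=\lceil2L/\lambda\rceil$, and take a rational $\eta>0$ with $(1+3\eta)^{r^*}\le1+\delta$. Let $\bar a=\max\{a(L/n),\iota\}\le1$, and take a rational $\theta^*\in[(1+\delta)\bar a,(1+2\delta)\bar a]$.

Consider the bands $((1-\eta)\theta,(1+\eta)\theta)$ with $\theta=\theta^*(1+3\eta)^r(1+\delta)^t$, for $0\le r<r^*$ and $t\ge0$. They are disjoint and lie above $a(L/n)$. For some $r$, the bands with that $r$ therefore have total probability at most $\lambda/(2n)$. Set $\theta_1=\theta^*(1+3\eta)^r$, and continue geometrically until the first price $\theta_{R-1}\ge G$. Since $\theta_1\ge\iota$, this bounds $R$. Since $\Pr(X>y)\le1/(ny)$ for $y\ge1$, we have $\Pr(X>(1-\eta)\theta_{R-1})<\delta/(2n)$.

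Next, $\sum_{j\ge1}2^j\Pr(X>2^j)\le2\E[X;X>1]\le2/n$. Among the first $\lceil8/\lambda\rceil$ exponents with $2^j\ge2G$, one thus satisfies $2^j\Pr(X>2^j)\le\lambda/(4n)$. Set $\theta_R=2^{j+1}$. This defines $\Theta$, and $\theta_R\Pr(X>(1-\eta)\theta_R)\le\lambda/(2n)$.

Let $\bar a'=\max\{a(L'/n),1/L'\}\le\bar a$, and take a rational $\theta_0\in[(1+2\eta)\bar a',(1+3\eta)\bar a']$. Then $\theta_0<\theta_1$ and $(1-\eta)\theta_0\ge a(L'/n)$. Also $\mu\ge\bar a'L'/n$, which gives the last bound in (a).

Finally, let $q_t$ be the least number with $\Pr(X>q_t)=\Pr(X>(1-\eta)\theta_t)+\gamma$. For small $\gamma>0$, (b)--(d) hold. \qed

\subsection{Proof of Lemma \ref{LemWin}}

A stand-in, evaluated at the agent's random level, has the law of her value whenever that value is at most $q_{R-1}$. Suppose that $i$ has a level between $1$ and $R-2$ and score $y$. She wins with probability
\[
\prod_{a\in Q\setminus\{i\}}\Pr(w_aX_a<y,\ X_a\le q_{a,R_a-1})\prod_{a\notin Q}\Pr(w_aX_a<y).
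\]
This is at most the benchmark probability $\prod_{a\ne i}\Pr(w_aX_a<y)$. It is at least $1-\delta/2$ times that probability, by Lemma \ref{LemLevels}(c) and because two lower tails of one variable are positively correlated. If $i$ is high or top, she wins whenever nobody else is, which has probability at least $1-\delta/2$. So she wins with probability between $(1-\delta/2)\pi_i$ and $\pi_i$.

A firm item of level $t\le R-2$ is worth at least $\theta_t\ge q_{t+1}/(1+\delta)$, while every value at that level is at most $q_{t+1}$. The items of level at least $1$ that are not firm have probability at most $2\lambda/n$. By (c) and (d), excluding them lowers the value bound by at most $6G\lambda/n\le\delta/(50n)$. The claims follow. \qed

\subsection{Proof of Proposition \ref{PropFeas}}

Fix $i\in Q$ and $k\ne i$ such that the profile is $k$-typical, and consider any best option of $i$. In Steps 1--3 we allow $k=\varnothing$. Let $E_i$ be the set of firm main items that $i$ wins when $k$ is deleted. Let $d_i$ be the total price, with $k$ deleted, of $E_i\cap H_k$. Outside $H_k$, deleting $k$ changes nothing. Call the option \textit{saturated} if $z_S+h=C$.

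A \textit{batch} is a set of $\beta/\theta_c$ firm items of one class $c$, all won by $i$. It costs one unit in $O_c$ or $S_c$. By (T1), it is worth at least $\eta\beta/2$ more than any packet. We also use two accounting facts. The cost $z_O+z_S$ exceeds its unrounded value by less than $2R+1$. Changing the shared part changes the value of her packets by at most $2\zeta\beta B_i\le\beta'/2$.

\medskip\noindent\textbf{Step 1.} \textit{No unit is unspent, and $h'>0$ only if the option is saturated. A main item in $S_t$ has level at least $t$. The same holds for $O_t$ if the option is not saturated. All her main items lie in $H_i$.}

\smallskip
An unspent unit could buy a small packet. Without saturation, a small packet could be replaced by a large one. This proves the first sentence.

Suppose that an account with subscript $t$ holds a main item of level below $t$. If some $t$-cushion of its private block were untaken, she could swap the item for it and gain. So by (T2) the account holds at least $\beta/\theta_t$ $t$-cushions. Dropping that many frees one unit and loses at most $(1-\eta)\beta$. If the account is special, or the option is not saturated, the unit can buy a large packet, which is worth more. This is a contradiction.

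If $O_t$ holds a main item of level $-1$, apply the same argument to $0$-cushions. Dropping $\beta/\theta_t$ of them loses at most $(1-\eta)\beta'$, which is less than a small packet is worth. This completes Step 1.

\smallskip
We record two consequences. First, by (T4), rule (R3) holds automatically for every $a\ne k$ in any option whose main items lie in $H_i$. All options constructed below are of this kind. Second, the special accounts hold only top items, window items and private items. By (T3) and (\ref{EqSmall}),
\begin{equation}\label{EqSpecial}
z_S\beta\le x\nu/10 .
\end{equation}
In particular, a saturated option has $h\beta\ge\delta\nu/2$.

\medskip\noindent\textbf{Step 2.} \textit{Her plan is not a fair plan naming some $a\ne k$.}

\smallskip
Otherwise, switch to the plain plan, and move the window items in $S_c$ to $O_c$ for each $c<R$. Rule (R3) still holds for $k$, and it holds for $a$ by (T4). Rounding costs at most $2R+1$ units, and the fee of $2R+2$ is saved. The spare unit buys a small packet, which is worth more than the loss $\beta'/2$ from changing parts.

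\medskip\noindent\textbf{Step 3.} \textit{If she takes a packet, then $d_i>x\nu/2$. If her plan is cheap, then $h\beta\ge x\nu$ and $d_i>J\beta$.}

\smallskip
By (T5), the set $E_i\setminus H_k$ has total price at least $B_i\beta+x\nu-d_i$. Suppose first that the plan is not cheap, so that it is plain or names $k$. The items that she takes from $E_i\setminus H_k$ have total price at most $B_i\beta$. If $d_i\le x\nu/2$, the untaken ones have total price at least $x\nu/2>R\beta$. They contain a batch, which could replace any packet.

Now let the plan be cheap. Then $z_O\le B_i-J$, so Step 1 and (\ref{EqSpecial}) give $h\beta\ge10x\nu$. Suppose that $d_i\le J\beta$. Switch to the fair plan with the same name and window, and rebook the window items accordingly. Pay for this by dropping $\lceil\kappa_P\Theta/\beta\rceil+2R+1$ large packets, which loses less than $\eta x\nu/20$.

The items of $E_i\setminus H_k$ that are untaken and outside the named support have total price at least
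\[
(B_i\beta+x\nu-J\beta)-(B_i-J)\beta-2\lambda\nu-\Theta\kappa_0\ge x\nu/2 .
\]
They contain at least $x\nu/(4\beta)$ disjoint batches. Substituting $\lceil x\nu/(4\beta)\rceil$ batches for large packets gains at least $\eta x\nu/8$, a contradiction.

\medskip
From now on $i$ and $k$ are two admitted agents, so each step applies to both, with their roles exchanged. Let $F_i$ be the set of items of $H_i\cap H_k$ that $i$ wins and that are irregular for neither agent. Define $F_k$ in the same way, and put $Y=F_k\cap E_i$. Note that $F_i\subseteq E_i$. Call $i$ \textit{favored} if $|F_i|\ge x\nu/(10G)$.

\medskip\noindent\textbf{Step 4.} \textit{We have $d_i\le2G(|F_i|+|Y|)+x\nu/20$.}

\smallskip
Let $j\in E_i\cap H_k$ be irregular for neither agent. It is top for nobody. If $i$ still wins it when $k$ is restored, then $j\in F_i$. Otherwise $k$'s score beats $i$'s, and hence beats all scores. This requires $k$'s level to be at least $1$, so $k$ wins $j$ and $j\in Y$.

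An item of $E_i$ that is not top for $i$ has price at most $\theta_{R-1}\le2G$. By (T3), the items of $E_i$ that are top for $i$ have total price at most $2\lambda\nu$, and at most $4\lambda\nu$ main items are irregular for $k$. Finally, $2\lambda\nu+8G\lambda\nu\le x\nu/20$.

\medskip
Let the \textit{index} of $i$'s plan be $r$ if the plan is $(k,r)$, and $0$ otherwise. The \textit{useful} items are those of $F_i$ for a fair plan, and those of $F_i\cup Y$ for a cheap plan. Useful items are open, firm and not top for $i$.

\medskip\noindent\textbf{Step 5.} \textit{Suppose that $h\beta\ge x\nu$. Let $(k,r')$ be a plan whose window contains at least $\kappa_{r'}$ useful items. If it is cheap, suppose also that $z_O\le B_i-J$. Then her index is at least $r'$.}

\smallskip
Suppose that her index is $r<r'$. Clear all her window items, and all items of $H_k$ in her ordinary accounts, as follows: move an item to $S_R$ if it is top, and drop it otherwise. At most $z=\kappa_r+2\kappa_0$ items are affected. Each either loses her at most $\Theta$ or adds at most $\Theta/\beta$ to the unrounded cost. She now holds only top items in $H_k$, and $z_O$ has not increased.

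Switch to plan $(k,r')$, and book $\kappa_{r'}$ useful items as window items. Let $\rho$ be the sum of the prices $\theta_t$ of the accounts $S_t$ to which these items go, counted once per item. Restore (R4) by dropping $\lceil(\rho+z\Theta)/\beta\rceil+4R+3$ large packets. This number is less than $x\nu/\beta\le h$.

A useful item of level $t$ is worth at least $(1+\eta)\theta_t$, and its account has price at most $\theta_t$. Since $\theta_t\ge\iota$, her net gain is at least
\[
\kappa_{r'}\eta\iota/2-3z\Theta-(8R+9)\beta .
\]
This is positive, by (\ref{EqSmall}) and because $\kappa_{r'}\ge\Lambda\kappa_r$ when $r\ge1$.

\medskip\noindent\textbf{Step 6.} \textit{The following hold.}
\begin{itemize}
\item[(a)] \textit{If her option is saturated or her plan is cheap, then she names $k$.}
\item[(b)] \textit{If she is favored and $h>h_0$, then her plan is fair and names $k$.}
\item[(c)] \textit{If $|F_i|\ge5x\nu/\iota$, then $h\beta\ge x\nu$.}
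\end{itemize}

(a) In both cases $h\beta\ge x\nu$ and $z_O\le B_i-J$. Steps 3 and 4 give $|F_i\cup Y|>x\nu/(5G)\ge\kappa_1$. Apply Step 5 to plan $(k,1)$, whose window consists of all segments.

(b) If $h\beta\ge x\nu$, apply Step 5 to plan $(k,P+1)$. Otherwise the plan is not cheap, so by Step 2 it suffices to rule out the plain plan. From a plain plan, switch to $(k,P+1)$, and rebook as window items the at most $\kappa_0$ items of $H_k$ in her ordinary accounts. Drop $4R+3$ large packets to pay for rounding and the fee. Replace $h_0-4R-3$ further large packets by batches of untaken items of $F_i$, booked as window items. By (\ref{EqSmall}), these batches exist and the quota $\kappa_{P+1}$ is respected. The bound $z_S+h\le C$ holds because $h\beta<x\nu$. Her gain is at least $(h_0-4R-3)\eta\beta/2-(8R+7)\beta>0$.

(c) We may assume that the option is not saturated. By Step 1, she then wins all main items in her ordinary accounts. Since $F_i\subseteq E_i\cap H_k$ and prices of classes are at least $\iota$, we have $d_i\ge5x\nu$. By (T5), $E_i\setminus H_k$ has total price at most $B_i\beta-2x\nu$. Her ordinary accounts may also hold items that are not firm, at most $\kappa_0$ items of $H_k$, and private items. Together with rounding, these add at most $x\nu/5$ to $z_O\beta$. No unit is unspent and $h'=0$, so (\ref{EqSpecial}) gives $h\beta\ge x\nu$.

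\medskip\noindent\textbf{Step 7.} \textit{The two agents' packets are disjoint.}

\smallskip
An agent takes shared packets only if $h>h_0$. Suppose that both do. By Steps 3 and 4, $|F_i|+|F_k|>x\nu/(5G)$, so one of them is favored. By Step 6(b), she names the other, and thus draws on part $1$ or $2$. By Steps 2 and 6(a), the other agent is plain or names her in return. In either case the parts differ.

\medskip\noindent\textbf{Step 8.} \textit{The two agents' main items are disjoint.}

\smallskip
Suppose that both take the main item $j$. By Step 1, $j\in H_i\cap H_k$.

\smallskip\noindent\textit{Case 1: neither plan is cheap.} If $i$ names $k$, then $j$ is in a special account whose subscript is at least the class of $j$. If her plan is plain, then her option is not saturated, by Step 6(a). In both situations Step 1 shows that $i$ wins $j$. So does $k$, which is impossible.

\smallskip\noindent\textit{Case 2: one plan, say that of $i$, is cheap.} By Steps 3 and 6, she names $k$, she is not favored, and $d_i>J\beta$. Step 4 then gives $|Y|\ge5x\nu/\iota$. Since $Y\subseteq F_k$, Steps 6(c) and 6(b) show that $k$ takes at least $x\nu/\beta$ large packets, and that her plan is fair and names $i$.

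By (T3), each segment contains at most $x\nu/3$ items of $Y$. The segments with fewer than $\kappa_{2P}$ such items contain at most $x\nu/3$ of them in total. So there are two segments $b_1<b_2$, each with at least $\kappa_{2P}$ items of $Y$. These items are useful for the cheap plans of $i$ and for the fair plans of $k$.

Apply Step 5 to both agents. The window of the agent with the lower index lies within segments $1,\dots,b_1$, and that of the other lies within segments $b_2,\dots,P$. So $j$ is not a window item for both. One of them has therefore booked $j$ to $S_R$. By Step 1, $j$ is top for her, so it is not open for the other. This is a contradiction.

\smallskip
Private blocks are disjoint by construction, so the proof is complete. \qed

\subsection{Proof of Proposition \ref{PropPerf}}

The number of tests is bounded as $m\to\infty$. Each concerns a sum of i.i.d.\ integrable terms whose number is proportional to $m$, and the mean of each sum lies strictly inside the permitted range. For (T1)--(T4) this follows from Lemma \ref{LemLevels} and the choice of $\sigma$. For (T5), deleting $k$ matters to $a$ only on items where both have level at least $1$. It thus changes the mean by at most $4L^2\Theta m/n^2\le\Theta\kappa_0$. By the law of large numbers, the profile is typical w.h.p.

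At a typical profile, apply Steps 1--3 above with $k=\varnothing$, so that $d_i=0$. Every best option of $i$ is then plain, contains no packet, is not saturated, and contains only main items that she wins. Varying her values outside $H_i$ within $[0,q_0]$ affects no test and no other agent's options. It also leaves the set of her best options unchanged, since all of them avoid those items. So the outcome is unchanged.

Finally, consider the plain option that takes, in each class, the best fraction $1-\delta$ (rounded up) of the firm main items that she wins. It satisfies (R3) by (T4). By (T5) it costs at most $(1-\delta)(B_i+3x\nu/\beta)+2R\le B_i$. Lemma \ref{LemWin} and the law of large numbers bound its value from below as claimed. \qed

\subsection{Proof of Theorem \ref{ThmMain}}

Let $\delta=1/\lceil20/\varepsilon\rceil$. We ignore roundings, which affect utilities by $o(m)$.

\medskip\noindent\textbf{Step 1. Reduction to expectations.} Suppose that a mechanism on $m_0$ items uses a random seed and is strategy-proof for each seed. Run it on $\lfloor m/m_0\rfloor$ disjoint blocks with independent seeds. By additivity, the result is strategy-proof for each choice of seeds. By the law of large numbers, $v_i(\varphi_k(v))/m$ converges in probability to the corresponding expectation per item, for all $i,k$. For each $m$ we may then fix seeds whose failure probability is at most the average. It is therefore enough to prove strict inequalities between expectations for one large number of items.

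\medskip\noindent\textbf{Step 2. The mechanism.} Put $y_i=\Pr(W_i,\ X_i\le q_1)$ if $s_i\le K/n$, and $y_i=0$ otherwise. Let $\bar y=\sum_iy_i\le1$. Sort the agents by $y_i$ and deal them cyclically into $1/\delta$ groups. In each group the sum of the $y_i$ is at most $\delta\bar y+K/n$.

Split the items into a \textit{common block} of $\delta m$ items and $1/\delta$ \textit{rounds} of $z=\delta(1-\delta)m$ items, one round for each group. In the common block the agents pick in turn, and $i$ takes her best $(s_i+1/n)\delta m/4$ items. A round proceeds as follows.
\begin{enumerate}
\item A set of $\delta z$ items is put aside.
\item The light agents outside the group pick in turn. Each takes her best fraction $\Pr(X_i>q_{R-1})$ of the remaining items.
\item The other agents outside the group form the market $Q$. The market mechanism is run on the remaining items.
\item The unsold main items and the items put aside form the \textit{pool}. The members of the group pick from it in turn. Member $i$ takes her best $(1-13\delta)y_iz/\delta$ items, or the whole pool if it is smaller.
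\end{enumerate}
Each block or round uses only the reports on its own items. Within it, each agent acts once, and her menu does not depend on her report. So the mechanism is strategy-proof, and it is feasible by Proposition \ref{PropFeas}. The set of items that reaches a stage is independent of the values of those who act at that stage.

\medskip\noindent\textbf{Step 3. Utilities.} An agent who picks her best fraction $p$ of $z'$ such items obtains at least $z'T_i(p)-o(m)$ in expectation. In the common block at least half of the items always remain. By the concavity of $T_i$, and since $T_i(s_i)\ge U_i$, agent $i$ obtains there at least
\begin{equation}\label{EqCommon}
(\delta m/4)\max\{U_i,1/n\}-o(m).
\end{equation}
This proves the second guarantee.

Now let $s_i\le K/n$. In stage 2 at most a fraction $\omega$ of the items is taken, so the market has $m'\ge(1-13\delta)z$ main items. We claim that, in the $1/\delta-1$ rounds of the other groups, agent $i$ obtains at least
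\begin{equation}\label{EqPlus}
m\big[(1-18\delta)U_i^+-\delta/(50n)\big]-o(m).
\end{equation}
If she is not light, this follows from Proposition \ref{PropPerf}. If she is light, she collects at least $(1-2\delta)z\,\E[X_i;X_i>q_{R-1}]-o(m)$ per round. The rest of $U_i^+$ is at most $2G\omega/n=\delta/(50n)$.

Consider her own round. Every $a\in Q$ has $\pi_a\le s_a-y_a+\delta/(2n)$, and every $a\notin Q$ has $y_a\le s_a$. So $\sum_{a\in Q}\pi_a\le1-\bar y+\delta/2$. By Lemma \ref{LemWin} and Proposition \ref{PropPerf}, the pool has w.h.p.\ at least $(1-13\delta)\bar yz+\delta z/2-o(m)$ items. The quotas of the group sum to at most $(1-13\delta)\bar yz+Kz/(\delta n)$. For large $n$, the pool thus never falls below $\delta z/4$ items.

Her quota is at most $Kz/(\delta n)$, which is at most a fraction $L/(2n)$ of the pool. So w.h.p.\ every item that she picks is worth at least $a_i(L/n)$. By Lemma \ref{LemLevels}(a),
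\[
U_i-U_i^+\le y_iq_1\le(1+4\delta)\,y_i\,a_i(L/n)+\delta/(50n).
\]
Hence she obtains at least $m[(1-18\delta)(U_i-U_i^+)-\delta/(50n)]-o(m)$ in this round.

Add this to (\ref{EqCommon}) and (\ref{EqPlus}). The term $\delta m/(4n)$ from the common block covers both additive losses. For large $m$, her expected utility is at least $(1-18\delta)mU_i>(1-\varepsilon)mU_i$. \qed

\subsection{Proof of Theorem \ref{ThmEF}}

Take weights with $s_i=1/n$, let $K=1$, and let $\delta\le10^{-4}$ be small in terms of $\varepsilon$. Call $i$ \textit{flat} if $U_i\le(1+\sqrt\delta)\mu_i/n$. We modify the preceding mechanism in two ways. First, a flat agent never takes part in stages 2 and 3, and she has $y_i=1/n$. The bound on the pool is unaffected, since she is never in $Q$. Second, we append $17\delta m$ items, give a fixed set of $17\delta m/n$ of them to each flat agent, and discard the rest. Agents who are not flat keep their guarantees.

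Write $Z_k$ for agent $k$'s bundle. If $k$ is not flat, then w.h.p.\ $|Z_k|\le(1+2\delta)m/n$, because $\pi_k+y_k\le(1+\delta/2)/n$. W.h.p.\ all flat agents receive the same number of items, and this number lies between $(1+3\delta)m/n$ and $(1+18\delta)m/n$. Since values are integrable, events of vanishing probability contribute $o(m)$ to all expectations below.

Consider a block or round in which $i$ is not a market agent. The items given to others before her turn, if any, are independent of her values. Those given afterwards are selected among the items that she rejected, independently of her values. By symmetry among the items, each is worth at most $\mu_i$ to her in expectation, and each of her own picks is worth at least $\mu_i$.

\medskip\noindent\textit{Case 1: $i$ is flat.} She is never a market agent. So $\E v_i(Z_k)\le\mu_i\E|Z_k|\le\mu_i\E|Z_i|+o(m)$. As $D_i$ is atomless, her picks in the common block exceed $\mu_i$ by a positive constant on average. Hence $\E v_i(Z_i)$ exceeds $\mu_i\E|Z_i|$ by an amount proportional to $m$. She strictly prefers her own bundle in expectation, and her expected utility is at least $\mu_im/n\ge mU_i/(1+\sqrt\delta)$.

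\medskip\noindent\textit{Case 2: $i$ is not flat.} Consider a round in which she is a market agent. The picks of stage 2 and the items put aside are independent of her values. By Proposition \ref{PropPerf}, at typical profiles her values for main items outside $H_i$ do not affect the allocation. Each of them has conditional mean at most $\mu_i$.

It remains to bound her value for $Z_k\cap H_i$ and for $k$'s private blocks. If $k\in Q$, then $k$'s main items lie in $H_k$, and $\E v_i(H_i\cap H_k)\le(2L'/n)^2z$. Her expected value for $k$'s private blocks is at most $(2\bar R+1)z/n^3$. If $k$ picks from the pool, then from $i$'s point of view $k$ takes a uniformly random subset, of relative size at most $L/(2n)$. This contributes at most $(L/2n)(2L'/n)z$. Summing over the rounds,
\[
\E v_i(Z_k)\le(1+18\delta)\mu_im/n+c\,m/n^2,
\]
where $c$ depends only on $\delta$.

On the other hand, $\E v_i(Z_i)\ge(1-18\delta)(1+\sqrt\delta)\mu_im/n$. By (\ref{EqCommon}), also $\E v_i(Z_i)\ge\delta m/(5n)$, so $cm/n^2\le\delta\,\E v_i(Z_i)$ for large $n$. Since $(1-\delta)(1-18\delta)(1+\sqrt\delta)>1+18\delta$, she strictly prefers her own bundle in expectation.

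\medskip
Step 1 of the preceding proof turns these inequalities into envy-freeness w.h.p. Every agent obtains at least $(1-2\sqrt\delta)U_i$ per item, counting the appended items. Finally, every allocation $(Z_i')$ satisfies
\begin{equation}\label{EqDual}
\sum_iw_iv_i(Z_i')\le\sum_j\max_iw_iv_{ij},
\end{equation}
and the right side is w.h.p.\ $(1+o(1))\,m\sum_iw_iU_i$. For small $\delta$, no allocation can therefore multiply every utility by $1+\varepsilon$. \qed

\subsection{Proof of Corollary \ref{CorNash}}

Take weights with $w_iU_i=1$. By (\ref{EqDual}) and the inequality of arithmetic and geometric means, every allocation has w.h.p.\ Nash welfare at most $(1+o(1))\,m\prod_iU_i^{1/n}$. Apply Theorem \ref{ThmMain} with parameters $\varepsilon'$ and $K$. Fewer than $n/K$ agents have $s_i>K/n$. So the Nash welfare of the mechanism is w.h.p.\ at least
\[
(1-\varepsilon')(\varepsilon'/200)^{1/K}\,m\prod_iU_i^{1/n}.
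\]
Choose $\varepsilon'$ small and then $K$ large. \qed

\end{document}
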